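# Which anisotropic active Brownian and run-and-tumble particles are equivalent? A classification and its consequences for phase separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Active Brownian particles (ABPs) and run-and-tumble particles (RTPs) are known to share their diffusion-drift dynamics when motility does not depend on the swimming direction $\mathbf u$. We let the speed $v$, tumble rate $\alpha$, rotational diffusivity and torque depend arbitrarily on $\mathbf u$, and find conditions for equivalence that are necessary as well as sufficient. Without ballistic drift, an RTP has an equivalent ABP, which is then unique, if and only if its rescaled inverse run length $w\propto\alpha/v$ solves $\Delta_{\mathbf u}w+(d-1)w=(d-1)/w$. In dimension $d=2$ this means that the run length is isotropic, however anisotropic $v$ and $\alpha$ may be. In $d=3$ there are infinitely many further solutions. Drifting particles in $d=2$ are classified by the logarithmic Minkowski problem. For equivalent drift-free pairs we prove that the interacting $N$-body dynamics have the same limit, with an error bound independent of $N$. Outside this class, one and the same speed law can make RTPs phase separate but not ABPs, or the reverse.

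---

Much of the theory of active matter rests on two models. A run-and-tumble particle (RTP), inspired by swimming bacteria, moves at speed $v$ along a direction $\mathbf u$ and draws a new direction at rate $\alpha$ [1]. An active Brownian particle (ABP), inspired by phoretic colloids, turns continuously with rotational diffusivity $D_r$. Both undergo motility-induced phase separation (MIPS) when crowding slows them enough [2,3]. One would like to know when a prediction for one model can be used for the other.

Cates and Tailleur [3] showed by a gradient expansion that it can, with $\alpha=(d-1)D_r$, if no motility parameter depends on $\mathbf u$. They also examined rates with a first-harmonic dependence on $\mathbf u$, at isotropic speed, and found that the mapping fails. This gives a sufficient condition and some counterexamples, but leaves the general anisotropic case open. That case arises in strong taxis, on patterned substrates, and whenever particles sense their neighbours through a limited field of view.

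Later work has extended the mapping and probed its limits. Solon *et al.* compared the two models in external fields and with interactions [4]. Dinelli *et al.* included taxis, treated as an anisotropy that is small in the gradient expansion [5]. Dinelli and Muzzeddu derived Green–Kubo formulas for general position-independent orientational dynamics [6]. Higher gradient orders are studied in [7,8], and turning rules that agree at leading order can differ there [8]. Van Ginkel *et al.* showed that distinct reversible internal dynamics cannot give the same diffusivity for every speed function [9]. To our knowledge, none of these works determines which ABPs and RTPs are equivalent when the anisotropy is of order one.

This Letter addresses that question without assuming any relation between $\alpha$ and $D_r$. We reduce equivalence to an eigenvalue equation and solve it for the ABP parameters, for all drift-free particles in $d=2,3$ and for all drifting particles in $d=2$. What remains is one equation for the run length. Isotropy of the motility turns out to be unnecessary, and the answer depends on dimension. We then prove the drift-free equivalence for interacting particles, including direct forces, and work out the consequences for MIPS.

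We keep the basic structure of the models in [3]: tumbles are instantaneous and fully randomising, $D_r$ is a scalar, and the two particles being compared have the same speed. Interactions may depend on all positions and on a particle's own orientation, but not on the orientations of others.

**Diffusion-drift equations.** Let $\langle\cdot\rangle$ be the normalised average over the unit sphere, with gradient $\nabla_{\mathbf u}$ and Laplacian $\Delta_{\mathbf u}$. The probability density $\psi(\mathbf r,\mathbf u,t)$ of one particle obeys

$$\partial_t\psi+\nabla\cdot(v\mathbf u\psi)=\mathcal R\psi+D_t\nabla^2\psi, \tag{1}$$

where, for RTPs and ABPs respectively,

$$\mathcal R_R\psi=\langle\alpha\psi\rangle-\alpha\psi,\qquad \mathcal R_A\psi=\nabla_{\mathbf u}\cdot(D_r\nabla_{\mathbf u}\psi-\boldsymbol\Omega\psi). \tag{2}$$

Here $v,\alpha,D_r$ are smooth positive functions of $(\mathbf r,\mathbf u)$, and $D_t\ge0$ is constant. The torque enters through an arbitrary smooth tangent field $\boldsymbol\Omega(\mathbf r,\mathbf u)$. The two choices considered in [3] are $\boldsymbol\Omega=0$ and $\boldsymbol\Omega=-\nabla_{\mathbf u}D_r$. We call the second the Itô convention, since it gives $\mathcal R_A\psi=\Delta_{\mathbf u}(D_r\psi)$.

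We use the standard gradient expansion for such equations (see, *e.g.*, [10]), with no truncation of angular harmonics. Each $\mathcal R$ has a unique null vector $\psi_0>0$ with $\langle\psi_0\rangle=1$. Write $\psi=\rho\psi_0+\psi_1+O(\nabla^2)$, with $\langle\psi_1\rangle=0$. At lowest order $\partial_t\rho=-\nabla\cdot(\mathbf V\rho)$, where $\mathbf V=\langle v\mathbf u\psi_0\rangle$ is the ballistic drift. The first correction and the current then obey

$$\mathcal R\psi_1=h\equiv\nabla\cdot(v\mathbf u\psi_0\rho)-\psi_0\nabla\cdot(\mathbf V\rho),\qquad \mathbf J=\mathbf V\rho+\langle v\mathbf u\psi_1\rangle-D_t\nabla\rho. \tag{3}$$

We call an ABP and an RTP *equivalent* at $\mathbf r$ if, with their parameters frozen at the values there, they have the same $\psi_0$ and the same $\psi_1$ for every $\nabla\rho$. In other words, all angular harmonics agree to the order kept in the diffusion-drift description. A weaker notion, involving positions only, is treated below.

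Define the run time $\tau=1/\alpha$, its average $\bar\tau=\langle\tau\rangle$, and the run length $\ell=v\tau$. The RTP has $\psi_0=\tau/\bar\tau$. Set

$$m=\tau D_r,\qquad \boldsymbol\omega=\tau\boldsymbol\Omega-D_r\nabla_{\mathbf u}\tau . \tag{4}$$

The ABP has the same $\psi_0$ exactly when $\nabla_{\mathbf u}\cdot\boldsymbol\omega=0$, which we assume from now on. Then $\mathcal R(\tau y)=Sy$, with

$$S_Ry=\langle y\rangle-y,\qquad S_Ay=\nabla_{\mathbf u}\cdot(m\nabla_{\mathbf u}y)-\boldsymbol\omega\cdot\nabla_{\mathbf u}y . \tag{5}$$

Let $G$ be the inverse of $-S$ on functions of zero mean, so that $G_R=1$. The vector

$$\mathbf f=\tau(v\mathbf u-\mathbf V) \tag{6}$$

has zero mean, and $h=\nabla\cdot(\mathbf f\rho/\bar\tau)+\rho\mathbf V\cdot\nabla\psi_0$. Thus $\psi_1=\tau(c-Gh)$, with the constant $c$ fixed by $\langle\psi_1\rangle=0$. The current and diffusion tensor are

$$\mathbf J=\mathbf V\rho-\langle\mathbf f\,Gh\rangle-D_t\nabla\rho,\qquad D_{ab}=\frac{\langle f_aGf_b\rangle}{\bar\tau}+D_t\delta_{ab}. \tag{7}$$

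For frozen parameters $h=\mathbf f\cdot\nabla\rho/\bar\tau$. Hence *the models are equivalent if and only if $\nabla_{\mathbf u}\cdot\boldsymbol\omega=0$ and*

$$S_A\mathbf f=-\mathbf f. \tag{8}$$

In every case classified below, eq. (8) forces $\boldsymbol\omega=0$. Then $G_A$ is symmetric, and $\langle\mathbf f\,G_Ah\rangle=\langle\mathbf f h\rangle$ for any $h$ of zero mean. Equivalence at each point therefore gives identical currents in any slowly varying environment, including all drift terms caused by parameter gradients.

**Equivalence without ballistic drift.** Suppose $\mathbf V=0$, as is needed for a diffusive scaling limit in the laboratory frame. Then $\mathbf f=\ell\mathbf u$. We have $\Delta_{\mathbf u}\mathbf u=-(d-1)\mathbf u$, and $\boldsymbol\xi\cdot\nabla_{\mathbf u}\mathbf u=\boldsymbol\xi$ for any tangent vector $\boldsymbol\xi$. It follows that

$$S_A(\ell\mathbf u)=\big[S_A\ell-(d-1)m\ell\big]\mathbf u+\big[2m\nabla_{\mathbf u}\ell+\ell\nabla_{\mathbf u}m-\ell\boldsymbol\omega\big]. \tag{9}$$

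The second bracket is tangent to the sphere, so eq. (8) requires it to vanish. This reads $\ell^2\boldsymbol\omega=\nabla_{\mathbf u}(m\ell^2)$. Since $\boldsymbol\omega$ is divergence-free,

$$\langle\ell^2|\boldsymbol\omega|^2\rangle=\langle\boldsymbol\omega\cdot\nabla_{\mathbf u}(m\ell^2)\rangle=0 .$$

Thus $\boldsymbol\omega=0$, and $m\ell^2$ does not depend on $\mathbf u$. Write $m\ell^2=s^2/(d-1)$ with $s>0$, and put $w=s/\ell$. Equation (4) becomes

$$\frac v\alpha=\frac sw,\qquad D_r=\frac{\alpha w^2}{d-1},\qquad \boldsymbol\Omega=-D_r\nabla_{\mathbf u}\ln\alpha . \tag{10}$$

Using $m\nabla_{\mathbf u}\ell=-s\nabla_{\mathbf u}w/(d-1)$, the radial part of eq. (8) becomes

$$\Delta_{\mathbf u}w+(d-1)w=\frac{d-1}{w}. \tag{11}$$

Every step can be reversed. In the reverse direction $\mathbf V=0$ is automatic, because averaging $S_A(\ell\mathbf u)=-\ell\mathbf u$ gives $\langle\ell\mathbf u\rangle=0$.

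We conclude that *a drift-free ABP and RTP are equivalent if and only if eq. (10) holds for some length $s$ and some positive solution $w$ of eq. (11).* For a given $\ell$, at most one $s$ satisfies eq. (11), so the equivalent ABP is unique.

The simplest solution is $w=1$. It gives $\alpha=(d-1)D_r$ in the Itô convention, with $v/\alpha$ independent of $\mathbf u$. The speed $v(\mathbf r,\mathbf u)$ and the length $s(\mathbf r)$ are otherwise arbitrary. The isotropic mapping of [3] is the special case in which $v$ is also independent of $\mathbf u$.

**Admissible run lengths.** In $d=2$, eq. (11) is $w''+w=1/w$, where primes denote derivatives with respect to the polar angle $\theta$ of $\mathbf u$. This equation describes self-similar curve shortening, and Abresch and Langer showed that its only positive $2\pi$-periodic solution is $w=1$ [11].

We recall a standard short argument. For nonconstant $w$, the functions $\xi=w'$ and $\eta=ww'$ have the same zeros and satisfy

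$$\xi''+(1+w^{-2})\xi=0,\qquad \eta''+(4-2w^{-2})\eta=0.$$

By Sturm comparison, consecutive zeros are less than $\pi$ and more than $\pi/2$ apart. But $w$ is symmetric about each critical point, and maxima alternate with minima. Periodicity therefore requires a spacing $\pi/k$ with $k$ an integer, which is impossible.

*In two dimensions, a drift-free RTP has an equivalent ABP if and only if its run length is isotropic.*

In $d=3$ this rigidity holds for moderate anisotropy. Let $\bar w=\langle w\rangle$. Averaging eq. (11) gives $\langle1/w\rangle=\bar w$, so $q=1/w-\bar w$ has zero mean. Projecting on spherical harmonics of degree $n$ gives

$$q_1=0,\qquad w_n=-\frac{2q_n}{n(n+1)-2}\quad(n\ge2).$$

Hence $-\langle wq\rangle\le\langle q^2\rangle/2$. Since $wq=1-\bar ww$,

$$\langle wq^2\rangle=-\bar w\langle wq\rangle\le\tfrac12\bar w\langle q^2\rangle .$$

For nonconstant $w$ this implies $\min w\le\bar w/2<\tfrac12\max w$.

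For strong anisotropy the rigidity fails. Guo and Wei, studying rupture solutions of $\nabla^2U=U^{-p}$, proved that $\Delta_{\mathbf u}w+2w=1/w$ has infinitely many smooth positive axisymmetric solutions on the two-sphere. This is the case of dimension 3 and $p=1$ in [12]. Multiplying each solution by $\sqrt2$ gives a solution of eq. (11).

*In three dimensions, infinitely many anisotropic run-length profiles admit an equivalent ABP. Every such profile has $\max\ell>2\min\ell$.*

These additional pairs need no torque. Taking $\alpha$ constant, $v\propto1/w$ and $D_r=\alpha w^2/2$ in eq. (10) gives $\boldsymbol\Omega=0$.

**Drifting particles.** We now allow $\mathbf V\ne0$. Consider first the Itô convention, in either dimension. There $\psi_0\propto1/D_r$, so equivalence makes $m$ constant and $S_A=m\Delta_{\mathbf u}$. By eq. (8), the components of $\mathbf f$ are harmonics of a single degree, so $\mathbf f(-\mathbf u)=\pm\mathbf f(\mathbf u)$. This means

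$$[\ell(\mathbf u)\pm\ell(-\mathbf u)]\,\mathbf u=[\tau(\mathbf u)\mp\tau(-\mathbf u)]\,\mathbf V .$$

Choose $\mathbf u\perp\mathbf V$. The upper signs are impossible, and the lower signs give $\mathbf V=0$. Equation (10) then makes $w$ constant, so $w=1$.

*In the Itô convention, equivalence holds if and only if $\alpha=(d-1)D_r$ and the run length is isotropic. In particular, drift rules it out.*

Other torques behave differently, and in $d=2$ they can be treated completely. The field $\boldsymbol\omega$ is now a constant $\omega$, and eq. (8) reads $(m\mathbf f')'-\omega\mathbf f'=-\mathbf f$. The Wronskian $W=m\,\mathbf f\times\mathbf f'$ obeys $W'=\omega W/m$.

If $W$ vanished, the components of $\mathbf f$ would be linearly dependent. The velocity curve $v(\theta)\mathbf u$ would then lie on a straight line, whereas it encircles the origin. So $W\ne0$. Periodicity forces $\omega=0$, and $W$ is constant.

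The polar angle $\phi$ of $v\mathbf u-\mathbf V$ is therefore strictly monotonic in $\theta$. The velocity curve is simple and positively oriented, so $\phi$ increases by $2\pi$ in one turn, and $W=s^2>0$. As in Binet's treatment of central orbits, write $\mathbf f=(s/w)\,\mathbf e$, with $\mathbf e=(\cos\phi,\sin\phi)$. Then

$$m=w^2\frac{d\theta}{d\phi},\qquad m\mathbf f'=s\,(w\,\partial_\phi\mathbf e-\mathbf e\,\partial_\phi w).$$

Differentiating once more turns eq. (8) into

$$w\,(\partial_\phi^2w+w)=\frac{d\theta}{d\phi}, \tag{12}$$

while the rates are

$$\alpha=\frac{w\,|v\mathbf u-\mathbf V|}{s},\qquad D_r=\alpha w^2\frac{d\theta}{d\phi},\qquad\Omega=-D_r\,\partial_\theta\ln\alpha. \tag{13}$$

Conversely, eqs. (12,13) imply eq. (8). Its average gives $\langle\mathbf f\rangle=0$, so the prescribed $\mathbf V$ is indeed the drift. *Equations (12,13), with $d\phi/d\theta>0$, therefore give all equivalent pairs in two dimensions.*

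Equation (12) is the planar logarithmic Minkowski problem. Dohmen, Giga and Mizoguchi proved that it has a positive $2\pi$-periodic solution for every positive, continuous, $2\pi$-periodic right-hand side [13]. An equivalent pair thus exists for every $v(\theta)$ and $\mathbf V$ with $d\phi/d\theta>0$. This includes a constant speed with any drift $|\mathbf V|<v$. The obstruction found in [3] at constant speed is thus tied to the two torques considered there.

**Equivalence of positions alone.** One might hope to find more equivalent pairs by comparing only diffusion tensors. Such a comparison needs a calibration, because rescaling $D_r$ and $\boldsymbol\Omega$ rescales $G_A$. We require the same $\psi_0$, and that no angular mode of the ABP relax more slowly than those of the RTP:

$$\langle m|\nabla_{\mathbf u}y|^2\rangle\ge\langle y^2\rangle\quad\text{whenever }\langle y\rangle=0. \tag{14}$$

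This holds for $\alpha=(d-1)D_r$ in the Itô convention, whatever the speed. It also holds for every ABP in eqs. (10,11), for which

$$(S_A+1)(g/w)=\frac{w\,(\Delta_{\mathbf u}+d-1)g}{d-1}.$$

Indeed, the quadratic form of $\Delta_{\mathbf u}+d-1$ has just one positive direction. So the constant is the only eigenfunction of $S_A+1$ with a positive eigenvalue.

For a unit vector $\mathbf n$, put $f_{\mathbf n}=\mathbf n\cdot\mathbf f$ and $\chi=G_Af_{\mathbf n}$. Then $\langle\chi f_{\mathbf n}\rangle=\langle m|\nabla_{\mathbf u}\chi|^2\rangle\ge\langle\chi^2\rangle$, and eq. (7) gives

$$\bar\tau\,\mathbf n\cdot(\mathbf D_R-\mathbf D_A)\mathbf n=\langle f_{\mathbf n}^2\rangle-\langle\chi f_{\mathbf n}\rangle\ge\langle(f_{\mathbf n}-\chi)^2\rangle. \tag{15}$$

*Under this calibration, with or without drift, the RTP diffuses at least as fast as the ABP in every direction. Equality in all directions holds exactly when the two are equivalent.* The weaker comparison therefore yields no new pairs.

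**Fluctuating hydrodynamics.** Consider $N$ particles in a periodic box, with positions $\mathbf x=(\mathbf r_1,\dots,\mathbf r_N)$. The motility parameters of particle $i$ depend on $(\mathbf x,\mathbf u_i)$ and satisfy eqs. (10,11) at each $\mathbf x$. Direct forces add a velocity $\mathbf F_i(\mathbf x)$. Multiply the speeds by $\varepsilon^{-1}$ and the angular rates by $\varepsilon^{-2}$, so that run lengths are of order $\varepsilon\le1$. For both models the generator is $L_\varepsilon=\varepsilon^{-2}L_0+\varepsilon^{-1}L_1+L_2$, with

$$L_0=\sum_i\alpha_iS_i,\qquad L_1=\sum_i\alpha_i\mathbf f_i\cdot\nabla_i,\qquad L_2=\sum_i(\mathbf F_i\cdot\nabla_i+D_t\nabla_i^2). \tag{16}$$

Let $\mathbf X(t)$ be the diffusion with the model-independent generator

$$\mathcal L\Phi=\sum_i\bar\tau_i^{-1}\big\langle\mathbf f_i\cdot\nabla_i(\mathbf f_i\cdot\nabla_i\Phi)\big\rangle+L_2\Phi . \tag{17}$$

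To keep track of $N$, define

$$\|g\|_k=\sum_{n=0}^k\ \sum_{a_1,\dots,a_n}\sup|\partial_{a_1}\cdots\partial_{a_n}g|,$$

where the indices run over all $dN$ position coordinates. The product and chain rules bound these norms with constants independent of $N$.

We assume that $v_i,\alpha_i,D_{r,i}\ge1/C_0$. We also assume that these functions, their first two $\mathbf u$-derivatives, and $\mathbf F_i$ have $\|\cdot\|_5\le C_0$. One $C_0$ serves for all $N$ when the parameters are smooth functions of $\mathbf u_i$ and of a sensed density $N^{-1}\sum_jK(\mathbf r_j-\mathbf r_i,\mathbf u_i)$, with $K$ smooth. This includes vision cones. Pair forces with the same normalisation are also covered.

*For either model, any initial state with $\mathbf x(0)=\mathbf X(0)$, and $t\le T$,*

$$\big|\mathbb E\,\Phi(\mathbf x(t))-\mathbb E\,\Phi(\mathbf X(t))\big|\le C\varepsilon\|\Phi\|_4, \tag{18}$$

*where $C$ depends on $T,C_0,D_t$ and $d$, but not on $N$.*

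The norm $\|\Phi\|_4$ is bounded in $N$ for smooth functions of a few tagged particles or of smooth empirical averages. The proof uses the perturbed test function method [14], in three steps.

First we bound $\Phi_t=e^{t\mathcal L}\Phi$. Each component of the Itô equation for $\mathbf X$ has one drift and $d$ noise amplitudes, all with $\|\cdot\|_4\le C$. For the amplitudes this uses that $\langle\mathbf f_i\mathbf f_i\rangle$ is uniformly positive definite. For $1\le n\le4$ and $t_0\le1$, put

$$y_n=\max_a\sum_{a_1,\dots,a_n}\ \sup_{\mathbf X(0),\,t\le t_0}\big\|\partial_{a_1}\cdots\partial_{a_n}X_a(t)\big\|_{L^{8/n}},$$

with derivatives taken with respect to $\mathbf X(0)$. This is finite for each $N$.

By the chain rule and Hölder's inequality, the same sum with $g(\mathbf X)$ in place of $X_a$ is at most $\|g\|_4(y_n+P_n)$. Here $P_n$ is a fixed polynomial in $y_1,\dots,y_{n-1}$. Applying this to the drift and noise amplitudes, the Burkholder–Davis–Gundy inequality gives

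$$y_n\le\delta_{n1}+C\sqrt{t_0}\,(y_n+P_n).$$

For a small $t_0$ independent of $N$, induction bounds all the $y_n$. Taking $g=\Phi$ and iterating over intervals of length $t_0$ yields $\|\Phi_t\|_4\le C\|\Phi\|_4$ for $t\le T$.

Second we construct two correctors. Let $\Phi^{(1)}=\sum_i\mathbf f_i\cdot\nabla_i\Phi_t$. Since $S_i\mathbf f_i=-\mathbf f_i$ in both models, $L_0\Phi^{(1)}=-L_1\Phi_t$. If coordinate $a$ belongs to particle $i$ and $b$ to particle $j$, then

$$L_1\Phi^{(1)}=\sum_{a,b}\big[\alpha_jf_bf_a\,\partial_a\partial_b\Phi_t+\alpha_jf_b(\partial_bf_a)\,\partial_a\Phi_t\big].$$

Each coefficient $g$ in this sum involves at most two orientations. Let $\bar g$ be its average in the stationary state $\prod_i\psi_{0,i}$ of $L_0$. For $i\ne j$ this vanishes, because $\langle\psi_{0,j}\alpha_j\mathbf f_j\rangle=0$. The terms with $i=j$ average to $(\mathcal L-L_2)\Phi_t$.

For each coefficient, solve $L_0\hat g=\bar g-g$ with $\langle\hat g\rangle=0$. This is a problem on one or two spheres, whatever $N$ is. For RTPs it is uniformly solvable in the supremum norm by Doeblin's condition, since the tumble rates are bounded above and below. For ABPs it is elliptic, with coefficients in a compact family, and is uniformly solvable in Hölder norms by Schauder theory. Differentiating in $\mathbf x$ gives equations of the same kind, so

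$$\|\hat g\|_2\le C\big(\|g\|_2+\|\nabla_{\mathbf u}g\|_2\big).$$

Define $\Phi^{(2)}$ by replacing each $g$ by $\hat g$ in the sum for $L_1\Phi^{(1)}$. The sum over $b$ in the second term is controlled by $\sum_b\|\partial_bf_a\|_2\le\|f_a\|_3$ and its analogue for $\nabla_{\mathbf u}f_a$. Hence $\|\Phi^{(1)}\|_2+\|\Phi^{(2)}\|_2\le C\|\Phi_t\|_4$. The time derivatives of the correctors are the correctors built from $\mathcal L\Phi_t$. They are bounded in supremum norm by $C\|\mathcal L\Phi_t\|_2\le C\|\Phi_t\|_4$.

Third, set $\Psi_t=\Phi_t+\varepsilon\Phi^{(1)}+\varepsilon^2\Phi^{(2)}$. The terms of order $\varepsilon^{-1}$ and $\varepsilon^0$ cancel by construction, leaving

$$(L_\varepsilon-\partial_t)\Psi_t=\varepsilon\big[L_1\Phi^{(2)}+(L_2-\partial_t)\Phi^{(1)}\big]+\varepsilon^2(L_2-\partial_t)\Phi^{(2)}.$$

This is at most $C\varepsilon\|\Phi\|_4$ in absolute value, and so is $\Psi_t-\Phi_t$. Dynkin's formula, applied to $\Psi_{t-t'}$ along the trajectory for $0\le t'\le t$, proves eq. (18).

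Now let the particles be identical and interact through their empirical density $\rho$, with kernels that are flat at the origin so that there is no self-interaction drift. Itô's formula applied to eq. (17) gives, in Dean's notation [15],

$$\partial_t\rho=\nabla\cdot\Big[\big\langle\mathbf f\,\nabla\cdot(\mathbf f\rho/\bar\tau)\big\rangle+D_t\nabla\rho-\mathbf F\rho+(2\mathbf D\rho)^{1/2}\boldsymbol\Lambda\Big], \tag{19}$$

with $\boldsymbol\Lambda$ a unit white noise. For isotropic motility and $\mathbf F=0$, this is the fluctuating hydrodynamics of [3].

**Motility-induced phase separation.** To locate the long-wavelength instability, let the parameters depend on $\mathbf u$ and the local density, with $\mathbf V=0$. Then $\partial_t\rho$ is of second order in gradients, so eq. (7) still applies. Suppose that $G$ is symmetric and independent of $\rho$. This is so for RTPs, for the Itô mapping $\alpha=(d-1)D_r$, and for eq. (10) with fixed $w$. A density modulation along $\mathbf n$ then has collective diffusivity

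$$D^c_{\mathbf n}=\big\langle f_{\mathbf n}G\,\partial_\rho(f_{\mathbf n}\rho/\bar\tau)\big\rangle+D_t=\bar\tau\,v_{\mathbf n}\,\partial_\rho(\rho v_{\mathbf n})+D_t, \tag{20}$$

where $v_{\mathbf n}=\langle f_{\mathbf n}Gf_{\mathbf n}\rangle^{1/2}/\bar\tau$. The uniform state is unstable when $D^c_{\mathbf n}<0$ for some $\mathbf n$.

For an isotropic run length, both models have $v_{\mathbf n}=v_H/\sqrt d$, where $v_H=\langle1/v\rangle^{-1}$. *At $D_t=0$, the criterion $\partial_\rho(\rho v)<0$ of [2,3] therefore holds with the harmonic mean of the speed in place of $v$.*

MIPS can thus occur while the arithmetic mean of the speed stays constant. In $d=2$, take $v=v_0(1+b\cos\theta)$ with $b=\tanh(\rho/\rho_0)$, and $\alpha=D_r=v/\ell$ in the Itô convention. Then $v_H=v_0/\cosh(\rho/\rho_0)$. Both models are unstable when $(\rho/\rho_0)\tanh(\rho/\rho_0)>1$.

For steady states the agreement extends beyond the gradient expansion. Take eq. (10) with a fixed $w$, any $s(\mathbf r)$, and $D_t=0$. The function $\psi_*=A/(vw)$, with $A$ constant, solves eq. (1) exactly for both models. Indeed, $v\psi_*$ does not depend on $\mathbf r$, and $\alpha\psi_*=A/s$ does not depend on $\mathbf u$.

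There are no other smooth steady states in a periodic box. To see this, write $\psi=g\psi_*$, multiply the stationary equation by $g$, and integrate. The result is $\int\langle gSg\rangle s^{-1}d\mathbf r=0$, so $g$ is independent of $\mathbf u$. Then $\mathbf u\cdot\nabla g=0$, and $g$ is constant. For any nonlocal speed functional, the mean-field steady states of both models are therefore precisely the solutions of

$$\rho(\mathbf r)=A\left\langle\frac{1}{w(\mathbf u)\,v([\rho];\mathbf r,\mathbf u)}\right\rangle . \tag{21}$$

This extends the relation $\rho\propto1/v$ of [1]. The two models have the same stationary mean-field interface profiles and coexisting densities at any run length.

Outside the equivalent class, even the existence of MIPS can depend on the model. Take $d=2$, constant $\alpha=D_r$, $\boldsymbol\Omega=0$, $D_t=0$, and

$$v=\bar v(\rho)\,[1+a(\rho)\cos2\theta],\qquad |a|<1.$$

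The components of $\mathbf f$ contain only the first and third harmonics. The collective diffusion tensor is diagonal, and

$$v_{x,y}^2=\tfrac12\bar v^2g_\pm(\kappa),\qquad g_\pm(\kappa)=\Big(1\pm\frac a2\Big)^2+\frac{\kappa a^2}4, \tag{22}$$

with $\kappa=1$ for RTPs and $\kappa=1/9$ for ABPs.

On an interval $0<\rho_1\le\rho\le\rho_2$, let $da/d\rho<0$ and choose $\rho\bar v\propto[g_+(1/2)]^{-1/2}$. Outside it, hold $a$ and $\bar v$ at their endpoint values, so that both models are stable there.

Inside the interval, $g_-(\kappa)$ increases with $\rho$ and $g_+(1/2)$ decreases. Hence $D^c_y>0$ for both models. Along $x$,

$$(\rho v_x)^2\propto1+\frac{\kappa-1/2}{4\,[(1/a+1/2)^2+1/8]}.$$

So $D^c_x$ has the sign of $(\kappa-1/2)\,d|a|/d\rho$.

*If $a$ decreases from $3/4$ to $1/4$, the RTPs are unstable throughout the interval, while the ABPs are stable at every density. If $a$ decreases from $-1/4$ to $-3/4$, the roles are reversed.*

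The corners at $\rho_{1,2}$ can be rounded without destabilising the stable model, because $D^c$ is affine in the derivatives of $\bar v$ and $a$. Its mean-field equation is then strictly parabolic, and the maximum principle also excludes phase separation from finite perturbations.

**Discussion.** The case $w=1$ has a simple interpretation. Parametrised by arc length, the path of either particle is that of an isotropic particle with run length $\ell$. The anisotropy only changes how fast the path is traversed, and this enters through $\bar\tau$. The additional solutions in $d=3$ and the drifting pairs in $d=2$ do not arise from such a change of clock.

Several limits of the results should be noted. For drifting particles in $d=3$, eq. (8) decides any given pair, but we have solved it only in the Itô convention. We have not listed all solutions of eq. (11) on the two-sphere. Without the calibration (14), diffusion tensors can be matched by tuning. For example, with isotropic rates and a speed of cubic symmetry both tensors are scalars, and adjusting $D_r$ equates them even when the angular responses differ. Finally, eq. (18) concerns finite times, and our statements about MIPS are at mean-field level.

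**Conclusion.** Without ballistic drift, whether an RTP has an equivalent ABP depends only on the angular shape of its run length, through eq. (11). The equivalent ABP is then given by eq. (10). The shape must be isotropic in two dimensions, while infinitely many other shapes are allowed in three. With drift, the planar pairs are those of eqs. (12,13). Equivalent drift-free particles have a common many-body limit, approached uniformly in $N$, and the same mean-field spinodal. For inequivalent particles, the way they turn can decide whether they phase separate at all.
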